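\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\HH{\mathrm{H}}
\def\MV{\mathrm{MV}}
\def\DT{\Delta(\mathbb{T}_2)}
\def\pp{\mathbf{p}}
\def\mm{\mathbf{m}}

\begin{document}

\title{Explicit realizations of projection areas and surface classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Huh, Micha{\l}ek, Wang, and Wang determined
\begin{enumerate}[(1)]
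\item the possible areas of the six coordinate projections of a convex body, and of a smooth convex body, in $\RR^4$;
\item the possible homology classes, up to a multiple, of irreducible surfaces in a product of projective spaces.
\end{enumerate}
We give short proofs of these theorems. The Alexandrov--Fenchel inequality and the Hodge index theorem supply the necessary conditions, and elementary constructions show that they suffice. The convex bodies are $\ell^q$-balls, parallelograms, and convex hulls of two boxes. The surfaces come from reading a Lorentzian matrix as a table of squared distances, and a squared distance as the degree of a map to an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Mixed volumes of convex bodies and intersection numbers of divisors obey parallel quadratic inequalities. Whether such inequalities are the only constraints is an old problem, studied on the convex side by Heine \cite{Heine} and Shephard \cite{Shephard}. Huang, Huh, Micha{\l}ek, Wang, and Wang \cite{HHMWW} settled two instances of it.

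\begin{question}\label{q:convex}
What are the possible areas of the six projections of a convex body in $\RR^4$ onto the coordinate planes?
\end{question}

\begin{question}\label{q:surface}
Up to a multiple, what are the possible homology classes of irreducible surfaces in a product of projective spaces?
\end{question}

The purpose of this paper is to give simpler proofs of their answers, Theorems~\ref{thm:convex}, \ref{thm:four}, and~\ref{thm:general} below. These carry the same numbers in \cite{HHMWW}. The first two involve the Pl\"ucker relation over the triangular hyperfield $\mathbb{T}_2$, which has the following concrete meaning.

\begin{definition}\label{def:T2}
To a vector $\pp=(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})$ with nonnegative real entries, attach the three numbers
\[
x=\sqrt{p_{12}p_{34}},\qquad y=\sqrt{p_{13}p_{24}},\qquad z=\sqrt{p_{14}p_{23}}.
\]
We write $\pp\in\DT$ if each of $x,y,z$ is at most the sum of the other two. The interior $\DT^\circ$ is the locus where all three inequalities are strict, which forces every $p_{ij}$ to be positive.
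\end{definition}

Let $\pi_{ij}$ be the projection of $\RR^4$ onto the plane spanned by $\mathbf{e}_i$ and $\mathbf{e}_j$.\footnote{In \cite{HHMWW}, a projection is labelled by the two coordinates that it forgets. Passing between the conventions exchanges complementary pairs of indices and leaves $x,y,z$ unchanged.} For convex bodies $A,B\subseteq\RR^4$, let $A\wedge B\in\RR^6$ list the mixed areas of $\pi_{ij}(A)$ and $\pi_{ij}(B)$. Thus $A\wedge A$ lists the six projection areas of $A$.

\begin{theorem}\label{thm:convex}
Let $\pp\in\RR^6$.
\begin{enumerate}[(1)]\itemsep 3pt
\item We have $\pp=A\wedge A$ for a smooth convex body $A\subseteq\RR^4$ if and only if $\pp\in\DT^\circ$.
\item We have $\pp=A\wedge A$ for a convex body $A\subseteq\RR^4$ if and only if $\pp\in\DT$.
\end{enumerate}
\end{theorem}

We turn to Question~\ref{q:surface}. For positive integers $m_1,\ldots,m_n$, put $\PP^\mm=\PP^{m_1}\times\cdots\times\PP^{m_n}$, and let $H_i$ be the hyperplane class coming from the $i$-th factor. Since the products $H_iH_j$ span $\HH^4(\PP^\mm,\QQ)$, a class $\eta\in\HH_4(\PP^\mm,\QQ)$ is determined by the symmetric matrix
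\[
L(\eta)=\Big(\int_\eta H_iH_j\Big)_{1\le i,j\le n}.
\]

\begin{definition}
The class $\eta$ is \emph{realizable over $\QQ$} if it is zero or a positive rational multiple of the class of an irreducible surface in $\PP^\mm$.
\end{definition}

\begin{theorem}\label{thm:four}
A class $\eta\in\HH_4((\PP^1)^4,\QQ)$ is realizable over $\QQ$ if and only if the six numbers $p_{ij}=\int_\eta H_iH_j$ form a point of $\DT$.
\end{theorem}

\begin{definition}
A \emph{Lorentzian matrix} is a real symmetric matrix with no negative entry and with at most one positive eigenvalue.
\end{definition}

\begin{theorem}\label{thm:general}
A class $\eta\in\HH_4(\PP^\mm,\QQ)$ is realizable over $\QQ$ if and only if $L(\eta)$ is Lorentzian.
\end{theorem}

The only earlier proofs that we know are those of \cite{HHMWW}; see \cite{Huh} for a survey. Ours differ from them in three main places.

\begin{enumerate}[(1)]\itemsep 5pt
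\item The original proof of Theorem~\ref{thm:general} builds surfaces $E\times C$, with $E$ an elliptic curve, on which every nef divisor is numerically semiample. This requires the whole N\'eron--Severi space, which is found from the theorem of Severi and Ciliberto--van der Geer on Jacobians of very general curves. Meyer's theorem on quadratic forms then locates the required divisors. We keep the idea of using $E\times C$ and its maps to $E$ \cite[Section 6.1]{HHMWW}, but we choose a different curve $C$ and write the map $E\times C\to\PP^\mm$ down. Neither theorem is needed, and we compute no Picard rank or nef cone. Theorem~\ref{thm:four}, proved separately in \cite{HHMWW} by toric methods, is a special case.

\item To exclude smooth bodies on the boundary of $\DT$, the original proof invokes the description by Shenfeld and van Handel of the equality cases in Minkowski's quadratic inequality \cite{SvH}. We observe that a smooth body can be trimmed so that one projection shrinks while two others stay fixed. The strict inequality then follows from the weak one.

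\item The bodies in \cite{HHMWW} come from a smoothing argument with the implicit function theorem, a polytope given by a table of sixteen vertices, and a list of six degenerate cases. We use instead an $\ell^q$-ball, the convex hull of two boxes, and a parallelogram. In each case the areas can be read off directly.
\end{enumerate}

Section~\ref{sec:necessary} proves the necessary conditions. Sections~\ref{sec:interior} and~\ref{sec:boundary} construct the convex bodies, and Section~\ref{sec:surfaces}, which is independent of these two, constructs the surfaces. In Section~\ref{sec:pairs} we also recover the description of the vectors $A\wedge B$ in \cite{HHMWW}, although the three theorems above no longer depend on it.

\subsection*{Notations}
A convex body is a nonempty compact convex set. It is \emph{smooth} if it has interior points and exactly one outer unit normal at each boundary point. The area of a planar body $K$ is $|K|$, and the Euclidean length of a vector $w$ is $|w|$. A constant map between curves has degree $0$. Varieties are taken over $\CC$, but the proofs apply unchanged over any algebraically closed field, with Chow groups in place of homology.

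\section{Inequalities for homology classes and areas}\label{sec:necessary}

The first three propositions are known, see \cite[Sections 2 and 3]{HHMWW}. We include their proofs for completeness.

\begin{proposition}\label{prop:hodge}
If $S\subseteq\PP^\mm$ is an irreducible surface, then $L([S])$ is Lorentzian.
\end{proposition}

\begin{proof}
Pull the $H_i$ back to a resolution of $S$. The resulting divisors are basepoint-free, so their intersection numbers are nonnegative. By the Hodge index theorem \cite[Theorem V.1.9]{Hartshorne}, the intersection form on the real divisor classes of a smooth projective surface has no positive definite subspace of dimension two.
\end{proof}

The next observation is due to Baker, Huh, Kummer, and Lorscheid \cite{BHKL1}.

\begin{proposition}\label{prop:heron}
The symmetric $4\times4$ matrix $L$ with zero diagonal and off-diagonal entries $p_{ij}$ is Lorentzian if and only if $\pp\in\DT$.
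\end{proposition}

\begin{proof}
We may assume that all $p_{ij}\ge0$. The characteristic polynomial of $L$ is
\[
t^4-\Big(\sum_{i<j}p_{ij}^2\Big)t^2-2\Big(\sum_{i<j<k}p_{ij}p_{ik}p_{jk}\Big)t+\det L.
\]
Its roots are real, so Descartes' rule of signs counts the positive ones exactly. Hence $L$ is Lorentzian if and only if $\det L\le0$. Now
\[
\det L=-(x+y+z)(-x+y+z)(x-y+z)(x+y-z),
\]
and if one of the four factors is negative, the other three are positive.
\end{proof}

For convex bodies $A,B,P,Q$ in $\RR^4$, the Alexandrov--Fenchel inequality for mixed volumes \cite[Theorem 7.3.1]{Schneider} reads
\[
\MV(A,B,P,P)\,\MV(A,B,Q,Q)\le\MV(A,B,P,Q)^2.
\]

\begin{proposition}\label{prop:AF}
For any convex bodies $A,B\subseteq\RR^4$, the vector $\pp=A\wedge B$ lies in $\DT$.
\end{proposition}

\begin{proof}
Let $I_i=[0,\mathbf{e}_i]$. The projection formula \cite[Theorem 5.3.1]{Schneider} gives $\MV(A,B,I_i,I_i)=0$ and $\MV(A,B,I_i,I_j)=p_{kl}/12$ for $\{i,j,k,l\}=\{1,2,3,4\}$. For $s,t>0$, take
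\[
P=st\,I_1+(st)^{-1}I_2,\qquad Q=(s/t)\,I_3+(t/s)\,I_4.
\]
The Alexandrov--Fenchel inequality becomes
\[
2\sqrt{p_{12}p_{34}}\le(s^2p_{24}+s^{-2}p_{13})+(t^2p_{23}+t^{-2}p_{14}).
\]
Taking the infimum over $s$ and $t$ gives $x\le y+z$. The other two inequalities follow by permuting the coordinates.
\end{proof}

We now trim a smooth body to make the inequalities strict.

\begin{proposition}\label{prop:strict}
If $A\subseteq\RR^4$ is a smooth convex body, then $\pp=A\wedge A$ lies in $\DT^\circ$.
\end{proposition}

\begin{proof}
Every $p_{ij}$ is positive because $A$ has interior points. Let $X$ be the set of boundary points of $A$ whose outer unit normal lies in $\operatorname{span}(\mathbf{e}_1,\mathbf{e}_2)$ or in $\operatorname{span}(\mathbf{e}_3,\mathbf{e}_4)$. A limit of supporting hyperplanes is a supporting hyperplane, so $X$ is compact. Let $A'\subseteq A$ be its convex hull, and put $\pp'=A'\wedge A'$.

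The support functions of $A$ and $A'$ agree on the two planes, so $p'_{12}=p_{12}$ and $p'_{34}=p_{34}$. By uniqueness of normals, $\mathbf{e}_1+\mathbf{e}_3$ is not an outer normal of $A$ at any point of $X$. The linear function $\langle\mathbf{e}_1+\mathbf{e}_3,\cdot\rangle$ therefore has a smaller maximum on $A'$ than on $A$, and so $p'_{13}<p_{13}$. Proposition~\ref{prop:AF}, applied to $A'$, gives
\[
\sqrt{p_{12}p_{34}}\le\sqrt{p'_{13}p'_{24}}+\sqrt{p'_{14}p'_{23}}<\sqrt{p_{13}p_{24}}+\sqrt{p_{14}p_{23}}.
\]
The other two inequalities again follow by symmetry.
\end{proof}

\section{Projections of smooth four-dimensional bodies}\label{sec:interior}

Call two vectors in $\RR^6$ \emph{equivalent} if one is obtained from the other by permuting the four indices and replacing $p_{ij}$ by $c_ic_jp_{ij}$, where $c_1,\ldots,c_4>0$. In particular, $\pp$ is equivalent to its positive multiples. These operations preserve $\DT$ and $\DT^\circ$, and they describe the change in $A\wedge B$ when the coordinates of $\RR^4$ are permuted and rescaled. It is thus enough to realize one vector in each equivalence class. We use the representative found in \cite[Lemma 3.5]{HHMWW}.

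\begin{lemma}\label{lem:symmetric}
A vector $\pp$ with positive entries is equivalent to $(x,y,z,z,y,x)$.
\end{lemma}

\begin{proof}
Put $c_i=\prod_{j\ne i}p_{ij}^{-1/2}$. Then $c_1c_2p_{12}=c_3c_4p_{34}=x/(xyz)$, and likewise the other two pairs of entries become $y/(xyz)$ and $z/(xyz)$.
\end{proof}

We look for bodies with the same symmetry. Let $K$ be a convex body in $\RR^4$, with coordinates $t_0,t_1,t_2,t_3$, that is invariant under changing the sign of any coordinate. Let $K_1,K_2,K_3\subseteq\RR^2$ be its images under the maps
\[
(t_0+t_1,\ t_2+t_3),\qquad(t_0+t_2,\ t_1+t_3),\qquad(t_0+t_3,\ t_1+t_2),
\]
and let $\widehat K\subseteq\RR^4$ be its image under the invertible matrix
\[
\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
The last three columns are the directions of the segments used in \cite[Section 3]{HHMWW}.

\begin{lemma}\label{lem:shadows}
We have $\widehat K\wedge\widehat K=2\,\big(|K_1|,|K_2|,|K_3|,|K_3|,|K_2|,|K_1|\big)$.
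\end{lemma}

\begin{proof}
Replacing two coordinates by their half-sum and half-difference halves areas. This turns the first two coordinates of $\widehat K$ into $(t_0+t_1,t_2+t_3)$, and the last two into $(t_0-t_1,t_2-t_3)$. By the sign symmetry, both maps send $K$ onto $K_1$. The other four projections are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex} (1)]
Necessity is Proposition~\ref{prop:strict}. Conversely, let $\pp\in\DT^\circ$. By the two lemmas, it suffices to find a smooth $K$ for which $(|K_1|,|K_2|,|K_3|)$ is proportional to $(x,y,z)$. For an even integer $q\ge2$ and positive numbers $a_0,\ldots,a_3$, take the weighted $\ell^q$-ball
\[
K=\Big\{t\in\RR^4\ \Big|\ \sum_{k=0}^3a_k(t_k/a_k)^q\le1\Big\}.
\]
Its boundary is a nonsingular real algebraic hypersurface. By convexity of the $q$-th power,
\[
\min_{t_0+t_1=s}\Big[a_0\Big(\frac{t_0}{a_0}\Big)^q+a_1\Big(\frac{t_1}{a_1}\Big)^q\Big]=(a_0+a_1)\Big(\frac{s}{a_0+a_1}\Big)^q,
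\]
with the minimum attained at $t_0/a_0=t_1/a_1$. Hence $K_1$ is the planar $\ell^q$-ball with weights $a_0+a_1$ and $a_2+a_3$. Writing $\kappa_q$ for the area of $\{s^q+t^q\le1\}$, we get
\begin{equation}\label{eq:area}
|K_1|=\kappa_q\big((a_0+a_1)(a_2+a_3)\big)^{1-1/q},
\end{equation}
and similarly for $K_2$ and $K_3$.

For large $q$, let $u_1$ be the smaller root of the quadratic equation $u(q-u)=q\,x^{q/(q-1)}$, and define $u_2$ and $u_3$ in the same way from $y$ and $z$. As $q\to\infty$, we have $(u_1,u_2,u_3)\to(x,y,z)$. So for large $q$ the $u_i$ are bounded and satisfy the strict triangle inequalities, and the linear system
\[
a_2+a_3=u_1,\qquad a_1+a_3=u_2,\qquad a_1+a_2=u_3,\qquad a_0+a_1+a_2+a_3=q
\]
has a positive solution. For these weights, \eqref{eq:area} gives
\[
\big(|K_1|,|K_2|,|K_3|\big)=\kappa_q\,q^{1-1/q}\,(x,y,z).\qedhere
\]
\end{proof}

\begin{remark}
The smooth bodies in \cite{HHMWW} also have positive Gaussian curvature. The theorem does not ask for this, but it can be arranged by adding $\varepsilon|t|^2$ to the polynomial defining $K$. Indeed, with the sum of the weights fixed at a large $q$, formula \eqref{eq:area} shows that the map from weights to areas is a local homeomorphism near our solution. The perturbed maps are continuous and converge to it locally uniformly, so by Brouwer's fixed point theorem they attain the same value for small $\varepsilon>0$.
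\end{remark}

\section{The boundary of $\DT$}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:convex} (2)]
By Proposition~\ref{prop:AF} and part (1), it remains to realize each $\pp\in\DT\setminus\DT^\circ$.

Suppose first that $\pp$ has a zero entry, say $p_{34}=0$. Then $x=0$, so $y=z$, and $\pp$ satisfies the ordinary Pl\"ucker relation
\[
p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0.
\]
Hence there are $u,v\in\RR^4$ with $p_{ij}=u_iv_j-u_jv_i$ for all $i<j$. The parallelogram $[0,u]+[0,v]$ has projection areas $\pp$.

Suppose next that all entries are positive. After permuting the indices, we have $x=y+z$ and $y\ge z>0$. Then $(x,y,z)$ is proportional to $(1+3b,\,1+b,\,2b)$, where $b=z/(2y-z)$ lies in $(0,1]$. Let $K$ be the convex hull of two boxes of the form $\prod_k[-a_k,a_k]$. The table gives their half-widths $(a_0,a_1,a_2,a_3)$, followed by the half-widths of the rectangles onto which they map.
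\[
\begin{array}{c|ccc}
\text{box}&\text{in }K_1&\text{in }K_2&\text{in }K_3\\\hline
(1+b,\ b,\ 0,\ 1-b)&(1+2b,\ 1-b)&(1+b,\ 1)&(2,\ b)\\
(1,\ 0,\ b,\ 1)&(1,\ 1+b)&(1+b,\ 1)&(2,\ b)
\end{array}
\]
Thus $K_2$ and $K_3$ are rectangles, and $K_1$ is the rectangle with half-widths $(1+2b,1+b)$ with an isosceles right triangle of leg $2b$ removed at each corner. Since $(1+2b)(1+b)-2b^2=1+3b$, we find
\[
\big(|K_1|,|K_2|,|K_3|\big)=4\,(1+3b,\ 1+b,\ 2b).
\]
Lemmas~\ref{lem:symmetric} and~\ref{lem:shadows} finish the proof.
\end{proof}

\begin{remark}
We were led to two boxes by the polytope in \cite[Proposition 4.1]{HHMWW}. After a translation, two coordinate reflections, and a dilation, that polytope is $\widehat K$ for the boxes with half-widths $(1,1-c,0,c)$ and $(c,0,1-c,1)$.
\end{remark}

\begin{example}
Huh \cite[Section 1.1]{Huh} asks for a simpler body with projection areas $(3,2,1,1,2,3)$. If $K$ is the convex hull of the boxes with half-widths $(4,1,0,2)$ and $(3,0,1,3)$, then $\widehat K$ is a lattice polytope with projection areas $48\,(3,2,1,1,2,3)$.
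\end{example}

\section{Surfaces in products of projective spaces}\label{sec:surfaces}

We first realize squared lengths of lattice vectors as degrees of maps to an elliptic curve. We then express every rational Lorentzian matrix through such squared lengths.

\subsection{Squared lengths as degrees}

Fix any elliptic curve $E$, and let $\wp:E\to\PP^1$ be the quotient by $\pm1$. Maps $f,g$ from a smooth projective curve to $E$ satisfy the classical parallelogram law
\begin{equation}\label{eq:parallelogram}
\deg(f+g)+\deg(f-g)=2\deg f+2\deg g.
\end{equation}
To see this, note that $\wp\times\wp$ pulls the diagonal of $\PP^1\times\PP^1$, which has bidegree $(1,1)$, back to the divisor $\{P+Q=0\}+\{P-Q=0\}$ on $E\times E$. Pulling back the associated line bundle along $(f,g)$ and taking degrees gives \eqref{eq:parallelogram}. It follows by induction that $\deg(af)=a^2\deg f$ for $a\in\ZZ$.

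Our curve is a fiber product of double covers. This is a familiar source of curves with many maps to elliptic curves; compare \cite{KaniRosen}.

\begin{lemma}\label{lem:curve}
For each $N\ge1$, there are a smooth irreducible projective curve $C$, a map $h:C\to\PP^1$ of degree $2^N$, and maps $g_1,\ldots,g_N:C\to E$ such that
\[
\deg(a_1g_1+\cdots+a_Ng_N)=2^{N-1}(a_1^2+\cdots+a_N^2)\quad\text{for all }a_1,\ldots,a_N\in\ZZ.
\]
\end{lemma}

\begin{proof}
Compose $\wp$ with $N$ general automorphisms of $\PP^1$ to obtain $N$ double covers $E\to\PP^1$ with pairwise disjoint, nonempty branch sets. They define quadratic extensions of the function field of $\PP^1$, each ramified at a point where the others are unramified. None is contained in the compositum of the others, so the compositum of all of them is Galois with group $(\ZZ/2)^N$. Let $C$ be the corresponding curve. It comes with a map $h:C\to\PP^1$ of degree $2^N$, maps $g_k:C\to E$ of degree $2^{N-1}$, and involutions $\sigma_k$ such that
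\[
g_k\circ\sigma_k=-g_k\quad\text{and}\quad g_l\circ\sigma_k=g_l\ \text{ for }l\ne k.
\]
Put $f=\sum_{l<k}a_lg_l$ and $g=a_kg_k$. Since $(f+g)\circ\sigma_k=f-g$, the two terms on the left of \eqref{eq:parallelogram} are equal. Hence $\deg(f+g)=\deg f+2^{N-1}a_k^2$, and we conclude by induction on $k$.
\end{proof}

\subsection{Lorentzian matrices as squared distances}

The next lemma is a rational variant of Schoenberg's criterion for Euclidean distance matrices \cite{Schoenberg}. For other uses of that criterion in the study of Lorentzian matrices, see \cite{BHKL2}.

\begin{lemma}\label{lem:distances}
Let $L$ be a nonzero rational Lorentzian matrix. There are positive integers $\lambda$ and $N$, nonnegative integers $c_i$ and $r_i$, and vectors $w_i\in\ZZ^N$ such that
\[
\lambda L_{ij}=c_ic_j\big(|w_i-w_j|^2+r_i+r_j\big)\quad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is integral. A zero row is accounted for by taking $c_i=0$, so we may also assume that there is none. Let $c_i>0$ be the $i$-th row sum, and put $s=\sum_ic_i$. The quadratic form of $L$ takes the positive value $s$ at $\mathbf{1}=(1,\ldots,1)$, so it is negative semidefinite on the $L$-orthogonal complement of $\mathbf{1}$. Evaluating it at $u-s^{-1}(\sum_ic_iu_i)\mathbf{1}$ gives
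\[
s\,u^{T}Lu\le\Big(\sum_ic_iu_i\Big)^2\quad\text{for all real vectors }u.
\]
Therefore the rational matrix $G_{ij}=1-sL_{ij}/(c_ic_j)$ is positive semidefinite.

Completing squares writes the form of $G$ as a combination of squares of rational linear forms with nonnegative rational coefficients. A coefficient $a/b$ is the sum of $ab$ copies of $(1/b)^2$, so the form is a plain sum of such squares. In other words, $G_{ij}=\langle w_i,w_j\rangle$ for some $N\ge1$ and some $w_i\in\QQ^N$. Put $r_i=1-|w_i|^2=sL_{ii}/c_i^2\ge0$. Then
\[
|w_i-w_j|^2+r_i+r_j=2-2G_{ij}=\frac{2sL_{ij}}{c_ic_j}.
\]
Finally, replace $w_i$ by $dw_i$ and $r_i$ by $d^2r_i$ for a common denominator $d$, and take $\lambda=2sd^2$.
\end{proof}

\subsection{The surface}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Necessity is Proposition~\ref{prop:hodge}. Conversely, suppose that $L=L(\eta)$ is Lorentzian and nonzero. Choose $\lambda,N,c_i,r_i,w_i$ by Lemma~\ref{lem:distances}, and $C,h,g_k$ by Lemma~\ref{lem:curve}. Put $f_i=\sum_kw_{ik}g_k$, where the $w_{ik}$ are the coordinates of $w_i$. On the surface $Y=E\times C$, consider the morphisms to $\PP^1$ given by
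\[
\alpha_i(P,t)=\wp\big(P-f_i(t)\big),\qquad\beta(P,t)=h(t).
\]
Let $A_i$ and $B$ be the pullbacks of the class of a point under $\alpha_i$ and $\beta$. Numerically, $A_i=2\Gamma_i$ and $B=2^NF$, where $\Gamma_i$ is the graph of $f_i$ and $F$ is a fiber of $Y\to C$.

The divisor $\Gamma_i$ is the pullback of the origin of $E$ under $(P,t)\mapsto P-f_i(t)$, and this map restricts to $f_j-f_i$ on $\Gamma_j\simeq C$. Hence
\[
\Gamma_i\cdot\Gamma_j=\deg(f_j-f_i)=2^{N-1}|w_i-w_j|^2,
\]
including when $i=j$. Also $\Gamma_i\cdot F=1$ and $F\cdot F=0$. The classes $D_i=c_i(A_i+r_iB)$ therefore satisfy
\begin{equation}\label{eq:intersections}
D_i\cdot D_j=2^{N+1}c_ic_j\big(|w_i-w_j|^2+r_i+r_j\big)=2^{N+1}\lambda L_{ij}.
\end{equation}

We now define morphisms $\varphi_i:Y\to\PP^{m_i}$ that pull the hyperplane class back to $D_i$. For a morphism $\alpha$ to $\PP^1$ and an integer $c\ge0$, let $\alpha^c$ be its composite with the $c$-th power map of $\PP^1$, which is constant when $c=0$. If $m_i=1$, then $H_i^2=0$, so $L_{ii}=0$ and $c_ir_i=0$. In this case take $\varphi_i=\alpha_i^{c_i}$. If $m_i\ge2$, let $\varphi_i$ be the composite of $(\alpha_i^{c_i},\beta^{c_ir_i}):Y\to\PP^1\times\PP^1$ with the morphism of bidegree $(1,1)$
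\[
\big([u_0:u_1],[v_0:v_1]\big)\longmapsto[u_0v_0:u_0v_1+u_1v_0:u_1v_1]\in\PP^2\subseteq\PP^{m_i}.
\]

Let $\varphi=(\varphi_1,\ldots,\varphi_n):Y\to\PP^\mm$. By \eqref{eq:intersections} and the projection formula, $\varphi_*[Y]=2^{N+1}\lambda\,\eta$. This class is nonzero, so $S=\varphi(Y)$ is an irreducible surface, and
\[
\deg(Y\to S)\,[S]=2^{N+1}\lambda\,\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Apply Theorem~\ref{thm:general} with $\mm=(1,1,1,1)$, and use Proposition~\ref{prop:heron}.
\end{proof}

\section{Mixed areas of pairs of polytopes}\label{sec:pairs}

We close with a short proof of \cite[Theorems 3.6 and 3.7]{HHMWW}. From that paper we take the choice of a segment for $B$ and the rationality argument on the boundary. The polytope $A$ comes from Fr\'echet's embedding of a finite metric space in $\ell^\infty$.

\begin{theorem}
Let $\mathbf{k}$ be $\QQ$ or $\RR$. A vector $\pp\in\mathbf{k}^6$ lies in $\DT$ if and only if $\pp=A\wedge B$ for some polytopes $A$ and $B$ with vertices in $\mathbf{k}^4$.
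\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:AF}. Let $\pp\in\DT$. If $\pp$ has a zero entry, the vectors $u,v$ of Section~\ref{sec:boundary} can be chosen in $\mathbf{k}^4$, and $\pp=[0,2u]\wedge[0,v]$.

Otherwise, we claim that there are $c_i\in\mathbf{k}_{>0}$ for which $d_{ij}=c_ic_jp_{ij}$, with $d_{ii}=0$, is a metric on four points. The real numbers $c_i$ of Lemma~\ref{lem:symmetric} give a metric, because each of its four triangles has sides proportional to $x,y,z$. Suppose that $\mathbf{k}=\QQ$. If the triangle inequalities are strict, nearby rational $c_i$ work as well. If instead $x=y+z$, say, then squaring shows that $yz$ is rational, so all ratios of $x,y,z$ are rational. Then $c_1/c_2=p_{23}y/(p_{13}z)$ is rational, as are the other ratios by symmetry, and we may divide every $c_i$ by $c_1$. This proves the claim.

Let $A$ be the convex hull of the points $\pm(d_{k1},d_{k2},d_{k3},d_{k4})$ for $1\le k\le4$, and let $B=[0,(1,1,1,1)]$. The mixed area of a planar body with the segment $[0,(1,1)]$ is half the length of the range, on that body, of the difference of the two coordinates. Hence
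\[
(A\wedge B)_{ij}=\max_k|d_{ki}-d_{kj}|=d_{ij}.
\]
Dividing the $i$-th coordinate of $\RR^4$ by $c_i$ gives the required pair.
\end{proof}

\end{document}
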